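\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf\Large Compactness and stability for planar vortex-pairs\\ at every impulse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\sc Abstract}.-
Burton proved that the maximisers of kinetic energy among vorticities in a
half-plane with prescribed distribution and impulse form an orbitally stable
set. He assumed that the vorticity has compact support and lies in $L^p$ with
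$p>2$, and that no circulation is lost on relaxing the problem, which he
verified for large impulse. We dispense with these assumptions. For every
integrable distribution for which the energy is bounded above, and every
impulse, maximising sequences are compact and the maximisers are stable in the
energy and impulse norms, and in Burton's norm outside an arbitrarily thin
layer along the axis. No layer need be excluded for the maximisers of least
circulation, nor above an explicit value of the impulse, nor, if the
distribution is generic, at any impulse.

\section{Introduction.}

This paper concerns symmetric vortex-pairs that maximise the kinetic energy
$E$ when the impulse $I$ and the distribution of the vorticity are prescribed.
Burton \cite{Bu21} proved compactness of maximising sequences for this
problem, and orbital stability of the maximisers in the norm
\[
\|\xi\|_{\fX^p}=|I(\xi)|+\|\xi\|_1+\|\xi\|_p .
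\]
His theorems require $p>2$, compact support, and the hypothesis that every
maximiser of the relaxed problem is a rearrangement of the prescribed
function. The last hypothesis holds for large impulse but fails in general,
because a maximiser may omit the weakest part of the available vorticity.

We prove compactness and stability for every impulse, under a condition on
the distribution that is necessary for the supremum of the energy to be
finite. The condition admits all of $L^1\cap L^p$ for $p>1$, with no
restriction on the support. The only possible loss of compactness is that
some vorticity spreads into a thin layer along the axis, where it carries
negligible energy and impulse. For maximising sequences this does occur
whenever Burton's hypothesis fails.

For solutions of the Euler equations more is true. Stability in $\fX^p$ can
fail only if the circulations of the maximisers fill an interval, and we show
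that for a generic distribution they take at most two values, at all impulses
simultaneously. We also show that Burton's hypothesis holds as soon as the
radially decreasing rearrangement, placed at the height dictated by the
impulse, fits inside the half-plane. The statements are in
Subsection~\ref{results}.

We have not excluded an interval of circulations for every distribution. Thus
stability of the whole set of maximisers in $\fX^p$, with no layer removed,
remains undecided for a meagre set of distributions, which may be empty. As in
\cite{Bu21}, the perturbed vorticity is non-negative in the half-plane, and
uniqueness of maximisers is not asserted.

\subsection{Formulation.}

Let $\Pi=\{x\in\RR^2\mid x_2>0\}$, $e_1=(1,0)$ and
$\overline y=(y_1,-y_2)$, and put
\[
G(x,y)=\frac1{2\pi}\log\frac{|x-\overline y|}{|x-y|},\qquad
\sG\xi(x)=\int_\Pi G(x,y)\xi(y)\rd y,
\]
\[
E(\xi)=\frac12\int_\Pi\xi\,\sG\xi,\qquad I(\xi)=\int_\Pi x_2\,\xi(x)\rd x .
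\]
When $E(|\xi|)<\infty$ we have $2E(\xi)=\|\nabla\sG\xi\|_2^2$. Hence $E^{1/2}$
is an inner-product norm, the \emph{energy norm}, and convergence in it implies
convergence of distributions. We call $I(|\xi|)$ the \emph{impulse norm} and,
for $\xi\ge0$, we call $\|\xi\|_1$ the \emph{circulation}. Translations are
parallel to $e_1$.

The velocity is $\nabla^\perp\sG\omega$, where
$\nabla^\perp=(\partial_2,-\partial_1)$. We read the vorticity equation in the
symmetrised weak form of Delort \cite{De} and Schochet \cite{Sc}: for all
$\chi\in C_c^\infty(\Pi)$,
\begin{equation}\label{euler}
\frac{\mathrm d}{\mathrm dt}\int_\Pi\chi\,\omega
=\iint H_\chi(x,y)\,\omega(x)\omega(y)\rd x\rd y,
\end{equation}
where $H_\chi=\frac12\big(\nabla\chi(x)\cdot\nabla_x^\perp G
+\nabla\chi(y)\cdot\nabla_y^\perp G\big)$ is a bounded function. For
vorticity in $L^1\cap L^p$ with $p\ge4/3$ this is the usual weak form.

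\subsection{Background.}

The variational principle is due to Benjamin \cite{Be}, following
Arnol$'$d. Burton \cite{Bu88} used it to construct vortex-pairs, and Douglas
\cite{Do} described the relaxed constraint set. Burton, Nussenzveig Lopes and
Lopes Filho \cite{BLL} proved stability when the impulse is penalised instead
of prescribed. Wang \cite{Wa} obtained the asymptotics of the maximisers of
\cite{Bu21} for large impulse, and treated Lamb's dipole in the same
framework.

Small impulses have been studied for particular vorticity functions. Abe and
Choi \cite{AC} proved stability of Lamb's dipole. For that dipole, Abe, Choi,
Jeong and Qin \cite{ACJQ} have removed the sign condition, and Abe, Jeong, Qin
and Zhan \cite{AJQZ} have located the impulse at which the constraint on
circulation becomes active. Choi, Jeong and Sim \cite{CJS} showed that
maximising patches of small impulse touch the axis and leave that constraint
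inactive.

The closest work to ours, after \cite{Bu21}, is by Abe, Choi, Jeong, Sim and
Woo \cite{ACJSW}, who prescribe the impulse and a single $L^p$ norm,
$1<p\le\infty$. For patches they prove stability of the maximisers in the
impulse norm, and stability in $L^1\cap L^q$ of those having least
circulation. Theorem~\ref{thm2} and the assertion on least circulation in
Theorem~\ref{thm3} are counterparts of these results for an arbitrary
distribution, and the idea of selecting the least circulation is theirs.

\subsection{Methodology.}

We follow the concentration-compactness scheme of Lions \cite{Li}. In
\cite{Bu21}, Dichotomy is excluded by means of subsidiary problems and the
hypothesis we wish to avoid. Here a single two-point rearrangement reflects
one fragment onto the other. This preserves the distribution and the impulse
exactly and gains a definite amount of energy. Reflections were used to prove
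compactness for convolution functionals by Burchard and Guo \cite{BG}.

The first variation is computed by correcting the impulse with an
area-preserving stretch, so no bound on the stream function is needed. The
explicit threshold combines a variational substitute for the Pohozaev identity
of \cite{Bu88} with Talenti's inequality \cite{Ta}. The generic result rests on
a dimension count like that for singular sets of convex functions \cite{Al}.

\section{Preliminaries and Statements of Results.}

\subsection{Rearrangements and function spaces.}

For a function $\xi$ on $\Pi$ or on $(0,\infty)$, let $\xi^\Delta$ be the
right-continuous decreasing rearrangement of $|\xi|$, and set
\[
m_\xi(s)=\int_0^s\xi^\Delta=\sup_{|U|\le s}\int_U|\xi|\qquad(0\le s\le\infty).
\]
We write $\xi\preceq\eta$ if $m_\xi\le m_\eta$. A \emph{profile} is a
nontrivial, non-negative, decreasing, integrable function $f$ on $(0,\infty)$;
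in the notation of \cite{Bu21} it is $\zeta_0^\Delta$. Among non-negative
functions on $\Pi$ define
\[
\sR(f)=\{\xi\mid\xi^\Delta=f\},\qquad \sW(f)=\{\xi\mid\xi\preceq f\},\qquad
\sW(f,\le i)=\{\xi\in\sW(f)\mid I(\xi)\le i\}.
\]
The last two sets are convex. For $i>0$ let $M(f,i)>0$ be the supremum of $E$
on $\sW(f,\le i)$, and let $\Sigma(f,i)$ be the set of maximisers.

We use the following standard facts \cite[Chapters 2 and 3]{BS}.
\begin{itemize}
\item[(R1)] $\xi\preceq f$ if and only if $\int(|\xi|-k)_+\le\int(f-k)_+$ for
all $k>0$. In that case $(|\xi|-k)_+\preceq(f-k)_+$, and
$\int\phi(|\xi|)\le\int\phi(f)$ for convex increasing $\phi$ with $\phi(0)=0$.
\item[(R2)] $\xi^\Delta-\eta^\Delta\preceq\xi-\eta$.
\item[(R3)] If $u\ge0$ then
$\sup_{\xi\in\sW(f)}\int_\Pi u\xi=\int_0^\infty fu^\Delta$.
\item[(R4)] If $\zeta\ge0$ and $S=\{\zeta>0\}$ has finite measure $a$, then
$\zeta=\zeta^\Delta\circ\varrho$ on $S$ for some measure-preserving
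$\varrho:S\to(0,a)$ (Ryff's theorem).
\end{itemize}

Let $Y$ be the space with norm
\[
\|\xi\|_Y=\|\xi\|_1+\Big(\int_0^1m_\xi(s)^2\,\frac{\mathrm ds}{s}\Big)^{1/2}.
\]
Locally this is the Lorentz space $L^{(1,2)}$, whose relevance to the Euler
equations is explained in \cite{LNT}. By H\"older's inequality,
$L^1\cap L^p$ embeds continuously in $Y$ for every $p>1$.

\emph{Throughout, $X$ denotes either $Y$ or $L^1\cap L^p$ with $1<p<\infty$},
and
\[
\|\xi\|_\fX=|I(\xi)|+\|\xi\|_X .
\]
The second choice of $X$ gives the norm $\|\cdot\|_{\fX^p}$. In both cases
$\xi\preceq\eta$ implies $\|\xi\|_X\le\|\eta\|_X$, and dominated convergence
holds in $X$.

\subsection{Results.}\label{results}

\begin{theorem}[{\bf Compactness}]\label{thm1}
Let $f$ be a profile and let $i>0$.

{\rm(i)} $M(f,i)<\infty$ if and only if $f\in Y$. In that case $\Sigma(f,i)$
is nonempty. Each $\zeta\in\Sigma(f,i)$ has $I(\zeta)=i$ and
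$\zeta^\Delta=f1_{(0,a)}$ for some finite $a$, and $\zeta(x-\lambda te_1)$
solves \eqref{euler} for some $\lambda>0$.

{\rm(ii)} Let profiles $f_n$ converge to $f$ in $X$, and suppose
\[
\zeta_n\in\sW(f_n),\qquad \limsup I(\zeta_n)\le i,\qquad
\liminf E(\zeta_n)\ge M(f,i).
\]
Then, after translations and along a subsequence, there is
$\zeta\in\Sigma(f,i)$ such that
\begin{equation}\label{conv}
I(|\zeta_n-\zeta|)+E(\zeta_n-\zeta)
+\|(\zeta_n-\zeta)1_{\{x_2>\eps\}}\|_X\to0\quad\text{for every }\eps>0 .
\end{equation}
If moreover $\limsup\|\zeta_n\|_1\le\|\zeta\|_1$, as is automatic when
$\Sigma(f,i)\subset\sR(f)$, then $\zeta_n\to\zeta$ in $X$.

{\rm(iii)} If $f\in X$ and $\Sigma(f,i)\not\subset\sR(f)$, then some sequence
in $\sR(f)$ satisfies the hypotheses of {\rm(ii)} but has no subsequence that
converges in $L^1$ after translations.
\end{theorem}

\noindent
{\bf Definition.}
An \emph{admissible solution} is a non-negative solution of \eqref{euler},
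continuous from $[0,\infty)$ to the weak topology of $L^1(\Pi)$, such that
$\omega(0)\in Y$ and, for all $t\geq0$,
\[
\omega(t)\preceq\omega(0),\qquad I(\omega(t))\le I(\omega(0))<\infty,\qquad
E(\omega(t))=E(\omega(0)).
\]
A set $\mathscr S$ is \emph{$\fX$-stable} if for each $\eps>0$ there is
$\delta>0$ such that every admissible solution with
$\dist_\fX(\omega(0),\mathscr S)<\delta$ satisfies
$\dist_\fX(\omega(t),\mathscr S)<\eps$ for all $t\geq0$.

\medskip

The non-negative $L^p$-regular solutions of \cite{Bu21,BLL} are admissible.
Lemma~\ref{lm4} provides an admissible solution for every non-negative initial
vorticity in $Y$ with finite impulse.

\begin{theorem}[{\bf Stability at every impulse}]\label{thm2}
Let $f\in X$ be a profile and let $i>0$. For each $\eps>0$ there is $\delta>0$
with the following property. If $\omega$ is an admissible solution and
$\dist_\fX(\omega(0),\Sigma(f,i))<\delta$, then for every $t\ge0$ some
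$\zeta\in\Sigma(f,i)$ satisfies
\[
I(|\omega(t)-\zeta|)+E(\omega(t)-\zeta)
+\|(\omega(t)-\zeta)1_{\{x_2>\eps\}}\|_X<\eps .
\]
\end{theorem}

Let $\sC(f,i)=\{\|\zeta\|_1\mid\zeta\in\Sigma(f,i)\}$. This set is compact, by
Lemma~\ref{lm7}. Burton's hypothesis $\Sigma(f,i)\subset\sR(f)$ says that it
is the single point $\|f\|_1$.

\begin{theorem}[{\bf Stability up to the axis}]\label{thm3}
Let $f\in X$ be a profile and let $i>0$.

{\rm(i)} If $\gamma\in\sC(f,i)$ and $\sC(f,i)$ contains no interval
$(\gamma',\gamma)$ with $\gamma'<\gamma$, then the maximisers of circulation
$\gamma$ form an $\fX$-stable set. In particular, those of least circulation
always do.

{\rm(ii)} If $\sC(f,i)$ has empty interior then $\Sigma(f,i)$ is $\fX$-stable.
\end{theorem}

\begin{theorem}[{\bf Circulation of maximisers}]\label{thm4}
{\rm(i)} Let $f\in Y$ be a profile with $A=|\{f>0\}|<\infty$. If
\[
i\ge\|f\|_1\sqrt{A/\pi}
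\]
then $\Sigma(f,i)\subset\sR(f)$.

{\rm(ii)} The profiles $f\in X$ such that $\sC(f,i)$ has at most two elements
for every $i>0$ form a dense $G_\delta$ subset of the profiles in $X$. The
same holds among the profiles that vanish outside a given interval $(0,A)$.
For all such $f$, the set $\Sigma(f,i)$ is $\fX$-stable at every impulse.
\end{theorem}

The proof of (ii) shows more: starting from \emph{any} profile, almost every
member of an explicit family of small smooth modifications has the stated
property.

\subsection{Estimates for the energy and existence of flows.}

\begin{lemma}\label{lm1}
Suppose $\zeta_n\in\sW(f_n)$, $f_n\to f$ in $X$ and $0\le\zeta\in X$. If
$|w_n|\le\zeta_n+\zeta$ and $\|w_n\|_1\to0$, then $\|w_n\|_X\to0$.
\end{lemma}

\begin{proof}
For $k>0$ we have
$|w_n|\le\min\{|w_n|,2k\}+(\zeta_n-k)_++(\zeta-k)_+$. The first term is
bounded and tends to $0$ in $L^1$, hence in $X$. By (R1),
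\[
\limsup\|w_n\|_X\le\|(f-k)_+\|_X+\|(\zeta-k)_+\|_X ,
\]
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

Since $|x-\overline y|\le|x-y|+2\min\{x_2,y_2\}$, for every $r>0$ we have
\begin{equation}\label{green}
G(x,y)\le\frac{\min\{x_2,y_2\}}{\pi|x-y|},\qquad
G(x,y)\le\frac1{2\pi}\log_+\frac r{|x-y|}+\frac{\min\{x_2,y_2\}}{\pi r}.
\end{equation}
For $\xi\in Y$ put
\[
\Theta_\xi(r)=\int_0^{\pi r^2}m_\xi(s)^2\,\frac{\mathrm ds}s
+m_\xi(\pi r^2)\|\xi\|_1 .
\]
This quantity increases with $\xi$ in the order $\preceq$, and tends to $0$
with $r$.

\begin{lemma}\label{lm2}
If $0\le\xi\in Y$ then
\begin{equation}\label{near}
\iint\log_+\frac r{|x-y|}\,\xi(x)\xi(y)\rd x\rd y\le3\Theta_\xi(r),
\end{equation}
and consequently
\begin{equation}\label{Ebound}
E(\xi)\le\|\xi\|_Y^2+\|\xi\|_Y I(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_\xi$ and $T=\pi r^2$. Given $s>0$, split $\xi=\xi'+\xi''$, where
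$\xi'$ is the restriction of $\xi$ to $\{\xi>\xi^\Delta(s)\}$. Then
$\|\xi'\|_1\le m(s)$, $\xi''\le\xi^\Delta(s)\le m(s)/s$ and
$\|\xi''\|_2^2\le s\,\xi^\Delta(s)^2+\int_s^\infty(\xi^\Delta)^2$. Hence
\[
\iint_{\pi|x-y|^2<s}\xi(x)\xi(y)
\le\|\xi'\|_1^2+2s\|\xi'\|_1\|\xi''\|_\infty+s\|\xi''\|_2^2
\le4m(s)^2+s\int_s^\infty(\xi^\Delta)^2 .
\]
The left side of \eqref{near} is the integral of the left side here against
$\mathrm ds/(2s)$ over $(0,T)$. Also
\[
\int_0^T\!\!\int_s^\infty(\xi^\Delta)^2\rd s
=\int_0^\infty\min\{s,T\}\,\xi^\Delta(s)^2\rd s
\le\int_0^Tm(s)^2\,\frac{\mathrm ds}s+m(T)\|\xi\|_1 .
\]
This proves \eqref{near}. Taking $T=1$ in \eqref{green} and \eqref{near} gives
\eqref{Ebound}.
\end{proof}

Conversely, let $f$ be any profile, let $a=\pi R^2$ and $h\ge R$, and let
$\xi$ be the radially decreasing rearrangement of $f1_{(0,a)}$ about $(0,h)$.
By Newton's theorem on radial potentials,
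\begin{equation}\label{disc}
I(\xi)=h\,m_f(a),\qquad
2E(\xi)=\frac{m_f(a)^2}{2\pi}\log\frac{2h}R
+\frac1{4\pi}\int_0^am_f(s)^2\,\frac{\mathrm ds}s .
\end{equation}
Taking $h=R$ small shows that $M(f,i)=\infty$ if $f\notin Y$. With
\eqref{Ebound}, this proves the first assertion of Theorem~\ref{thm1}(i).

The set $\sW(f,\le j)$ is uniformly integrable, and its elements satisfy
$\int_{x_2>h}\xi\le j/h$. By the Dunford--Pettis theorem, every sequence in it
has a subsequence that converges \emph{locally weakly}, by which we mean
weakly in $L^1(\{x\in\Pi\mid|x_1|<R\})$ for every $R$. The limit lies in
$\sW(f,\le j)$.

\begin{lemma}\label{lm3}
Let $f\in Y$ and let $(\xi_n)$ be a sequence in $\sW(f,\le j)$.

{\rm(i)} If $\sup_c\int_{|x_1-c|<1}\xi_n\to0$ then $E(\xi_n)\to0$.

{\rm(ii)} If $\xi_n\to\xi$ weakly in $L^1(\Pi)$ then $E(\xi_n-\xi)\to0$.
\end{lemma}

\begin{proof}
By \eqref{green}, \eqref{near} and the inequality $(z-k)_+\le z^2/k$, every
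$\eta\in\sW(f,\le j)$ satisfies
\[
\iint(G-k)_+\,\eta(x)\eta(y)\le\Theta_f(r)+\frac{j^2}{kr^2}.
\]
So the left side tends to $0$ as $k\to\infty$, uniformly in $\eta$. Applying
this to $\xi_n$ in (i), and to $(\xi_n+\xi)/2$ in (ii), we may replace $G$ by
the bounded kernel $\min\{G,k\}$. Then (i) follows from
\[
\iint\min\{G,k\}\,\xi_n(x)\xi_n(y)
\le k\|f\|_1\sup_c\int_{|x_1-c|<R}\xi_n+\frac{j\|f\|_1}{\pi R}.
\]
For (ii), the products $(\xi_n-\xi)(x)(\xi_n-\xi)(y)$ are uniformly integrable
and tight, and their integrals over product sets tend to $0$. They therefore
tend weakly to $0$ in $L^1(\Pi\times\Pi)$.
\end{proof}

\begin{lemma}\label{lm4}
Every non-negative $\omega_0\in Y$ with $I(\omega_0)<\infty$ is the initial
value of an admissible solution.
\end{lemma}

\begin{proof}
Take bounded, compactly supported, non-negative functions increasing to
$\omega_0$, and let $\omega_n$ be the corresponding solutions of Yudovich
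\cite{Yu}. They conserve $E$ and $I$ and are transported by area-preserving
flows $\Phi^n_t$ of $\Pi$. As the velocity has squared $L^2$ norm at most
$2E(\omega_0)$,
\[
\int_\Pi|\Phi^n_t-\Phi^n_s|^2\le2E(\omega_0)|t-s|^2 .
\]
Thus the particles displaced by more than $\rho$ between times $s$ and $t$
carry circulation at most $m_{\omega_0}(2E(\omega_0)|t-s|^2/\rho^2)$. Taking
$\rho$ large shows that the $\omega_n(t)$ are tight on bounded time intervals.
Taking $\rho$ small shows that the functions $t\mapsto\int\chi\omega_n(t)$ are
equicontinuous for $\chi\in C_c^\infty(\Pi)$.

Hence a subsequence converges weakly in $L^1(\Pi)$, for every $t$, to a weakly
continuous $\omega(t)\in\sW(\omega_0^\Delta,\le I(\omega_0))$.
Lemma~\ref{lm3}(ii) gives $E(\omega(t))=E(\omega_0)$. Equation \eqref{euler}
passes to the limit because $H_\chi$ is bounded.
\end{proof}

\section{Relaxed maximisers and first variation condition.}

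In this section $f\in Y$ is a profile, $A=|\{f>0\}|\le\infty$ and $M=M(f,i)$.
We suppose given $\zeta\in\Sigma(f,i)$ and write $\psi=\sG\zeta$ and
$S=\{\zeta>0\}$. Existence is proved in Section~\ref{S4}.

The stretch $T_\sigma\xi(x)=\xi(\sigma x_1,x_2/\sigma)$ is a rearrangement and
multiplies $I$ by $\sigma$. After a change of variables, $E(T_\sigma\xi)$ is
the energy of $\xi$ for the kernel
\[
G_\sigma(x,y)=\frac1{4\pi}\log
\frac{(x_1-y_1)^2+\sigma^4(x_2+y_2)^2}{(x_1-y_1)^2+\sigma^4(x_2-y_2)^2}.
\]
Differentiation gives
\[
J_\sigma:=\sigma\partial_\sigma G_\sigma
=\frac1\pi\left(\frac{(x_1-y_1)^2}{(x_1-y_1)^2+\sigma^4(x_2-y_2)^2}
-\frac{(x_1-y_1)^2}{(x_1-y_1)^2+\sigma^4(x_2+y_2)^2}\right),
\]
so $0<J_\sigma\le1/\pi$ whenever $x_1\ne y_1$. Thus $E(T_\sigma\zeta)$ is
strictly increasing in $\sigma$, and therefore $I(\zeta)=i$. Define
\begin{equation}\label{speed}
\lambda=\frac1{2i}\iint J_1(x,y)\zeta(x)\zeta(y)\rd x\rd y>0 .
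\end{equation}

\begin{lemma}\label{lm5}
{\rm(i)} Suppose $\eta\in Y$, $I(|\eta|)<\infty$ and $\zeta+h\eta\ge0$ for
small $h>0$. Then $\zeta+h\eta$ has a rearrangement with impulse $i$ and energy
\[
M+h\int_\Pi(\psi-\lambda x_2)\eta+o(h)\qquad(h\downarrow0).
\]

{\rm(ii)} The function $\zeta(x-\lambda te_1)$ solves \eqref{euler}.
\end{lemma}

\begin{proof}
Since $J_\sigma$ is bounded, $E(T_\sigma(\zeta+h\eta))$ is a $C^1$ function of
$(\sigma,h)$. Its partial derivatives at $(1,0)$ are $\lambda i$ and
$\int\psi\eta$. Choosing $\sigma=i/I(\zeta+h\eta)$ proves (i).

For (ii), let $\zeta_h$ be the image of $\zeta$ at time $h$ under the flow of
$\nabla^\perp\chi$, where $\chi\in C_c^\infty(\Pi)$. On changing variables,
$E(T_\sigma\zeta_h)$ becomes the energy of $\zeta$ for a kernel whose
derivatives in $\sigma$ and $h$ are bounded near $(1,0)$, so it too is $C^1$.
With $\sigma=i/I(\zeta_h)$ it has a maximum at $h=0$. Hence, at $h=0$,
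\[
0=\frac{\mathrm d}{\mathrm dh}\big(E(\zeta_h)-\lambda I(\zeta_h)\big)
=-\iint H_\chi\,\zeta(x)\zeta(y)+\lambda\int_\Pi\zeta\,\partial_1\chi ,
\]
which is the assertion.
\end{proof}

For $\mu\ge0$ and a profile $g$, put $u_\mu=(\psi-\mu x_2)_+$ and
\[
V_g(\mu)=\sup\Big\{\int_\Pi(\psi-\mu x_2)\xi\ \Big|\ \xi\in\sW(g),\
I(\xi)<\infty\Big\}=\int_0^\infty g\,u_\mu^\Delta ,
\]
where the second equality follows from (R3) by truncation. Taking $\xi=\zeta$
shows that $V_f(\mu)\ge2M-\mu i$. We call $\mu$ a \emph{multiplier} if
equality holds. Lemma~\ref{lm5}(i), with $\eta=\xi-\zeta$, shows that
$\lambda$ is a multiplier.

We need a theorem of Ambrosio, Ponce and Rodiac \cite{APR}: if
$u\in L^1_{\rm loc}$ and $\Delta u$ is a measure, then the absolutely
continuous part of $\Delta u$ vanishes almost everywhere on each set
$\{u=c\}$.

\begin{lemma}\label{lm6}
If $\mu$ is a multiplier then $\psi>\mu x_2$ almost everywhere on $S$, and
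\[
\zeta^\Delta=f1_{(0,a)},\qquad\text{where }a=\min\{A,|\{u_\mu>0\}|\}.
\]
Moreover $a=|S|$ is finite, and
\begin{equation}\label{layer}
|S\cap\{x_2<\eps\}|\le\eps\|f\|_1/\lambda\qquad\text{for all }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_\mu$ and $d(c)=|\{u>c\}|$. Then
\[
V_f(\mu)=\int_\Pi(\psi-\mu x_2)\zeta\le\int_\Pi u\zeta
=\int_0^\infty\!\!\int_{u>c}\zeta\rd x\rd c
\le\int_0^\infty m_f(d(c))\rd c=V_f(\mu).
\]
So equality holds throughout. Hence $\zeta=0$ almost everywhere on
$\{\psi<\mu x_2\}$ and, by right-continuity,
\begin{equation}\label{levels}
\int_{u>c}\zeta=m_f(d(c))\qquad\text{for all }c\ge0 .
\end{equation}
Since $-\Delta(\psi-\mu x_2)=\zeta$, the theorem just quoted shows that
$\zeta=0$ almost everywhere on each level set of $\psi-\mu x_2$. Therefore
$u>0$ almost everywhere on $S$, and the two sides of \eqref{levels} decrease
continuously from $\|\zeta\|_1=m_f(a)$ to $0$. As $m_f$ is strictly increasing
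on $[0,A)$, each $s\in(0,a)$ equals $d(c)$ for some $c$. Then \eqref{levels}
gives $m_\zeta(s)\ge m_f(s)$. Thus $m_\zeta(s)=m_f(\min\{s,a\})$ for all $s$,
that is, $\zeta^\Delta=f1_{(0,a)}$.

Now take $\mu=\lambda$. If $U\subset S$ has finite measure then, by
\eqref{green},
\[
\lambda|U|\le\int_U\frac{\psi}{x_2}
\le\frac{\|\zeta\|_1}\pi\sup_y\int_U\frac{\mathrm dx}{|x-y|}
\le2\|\zeta\|_1\sqrt{|U|/\pi}.
\]
Hence $|S|<\infty$. Finally $\int_\RR G(x,y)\rd x_1=\min\{x_2,y_2\}$, so
$\int_{x_2<\eps}\psi/x_2\le\eps\|\zeta\|_1$, which gives \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}{\rm(i)}]
Talenti's theorem \cite{Ta} states that if $U\subset\RR^2$ is bounded and open
and $w\in H_0^1(U)$ satisfies $-\Delta w=\xi\in L^2(U)$, then
$w^\Delta(s)\le\int_s^{|U|}m_\xi(r)/(4\pi r)\rd r$ for $0<s<|U|$. It implies
that, for every $\mu\ge0$,
\begin{equation}\label{talenti}
u_\mu^\Delta(s)\le u_\mu^\Delta(s')+\int_s^{s'}\frac{m_f(r)}{4\pi r}\rd r
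\qquad(0<s<s').
\end{equation}
Indeed, if $\zeta$ is replaced by a bounded compactly supported function lying
between $0$ and $\zeta$, we may apply the theorem to $u_\mu-c$ on
$U=\{u_\mu>c\}$ for any $c>u_\mu^\Delta(s')$. Monotone convergence then gives
\eqref{talenti}.

Put $\kappa=\|f\|_1$. We first find a multiplier with
$\mu i\le\kappa^2/(4\pi)$. For $\sigma>1$ let
$f_\sigma(s)=\sigma^{-2}f(s/\sigma^2)$. The dilation
$\xi\mapsto\sigma^{-2}\xi(\cdot/\sigma)$ preserves $E$ and multiplies $I$ by
$\sigma$, so $M(f_\sigma,\sigma i)=M$. The function
\[
j\mapsto\sup\Big\{\int_\Pi\psi\xi\ \Big|\ \xi\in\sW(f_\sigma,\le j)\Big\}
\]
is finite, concave and increasing. By the Cauchy--Schwarz inequality for the
energy norm, it is at most $2M$ at $j=\sigma i$. A supergradient
$\mu_\sigma\ge0$ at that point therefore satisfies
$V_{f_\sigma}(\mu_\sigma)\le2M-\mu_\sigma\sigma i$.

Now $V_{f_\sigma}(\mu)=\int_0^\infty f(s)u_\mu^\Delta(\sigma^2s)\rd s$. Since
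$m_f(r)/r$ is decreasing and $\int fm_f=\kappa^2/2$, inequality
\eqref{talenti} gives
$V_f(\mu)\le V_{f_\sigma}(\mu)+(\sigma^2-1)\kappa^2/(8\pi)$. Consequently
\[
2M-\mu_\sigma i\le V_f(\mu_\sigma)
\le2M-\mu_\sigma\sigma i+\frac{(\sigma^2-1)\kappa^2}{8\pi},
\]
and so $\mu_\sigma i\le(\sigma+1)\kappa^2/(8\pi)$. Let $\mu$ be a limit point
of $\mu_\sigma$ as $\sigma\downarrow1$. Then $\mu i\le\kappa^2/(4\pi)$. Also
$\mu$ is a multiplier, because $V_f$ is a supremum of affine functions and
hence lower semicontinuous.

Suppose $|\{u_\mu>0\}|\le A$. Then \eqref{talenti} with $s'=A$ gives
\[
2M=\mu i+\int_0^Afu_\mu^\Delta
\le\frac{\kappa^2}{4\pi}+\frac1{4\pi}\int_0^Am_f(r)^2\,\frac{\mathrm dr}r .
\]
But by hypothesis we may take $a=A$ and $h=i/\kappa\ge R$ in \eqref{disc}, so
\[
2M\ge\frac{\kappa^2}{4\pi}\log4+\frac1{4\pi}\int_0^Am_f(r)^2\,\frac{\mathrm dr}r .
\]
These inequalities are incompatible because $\log4>1$. Hence
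$|\{u_\mu>0\}|>A$, and $\zeta\in\sR(f)$ by Lemma~\ref{lm6}.
\end{proof}

\section{Proofs of the Compactness and Stability Theorems}\label{S4}

\subsection{Proof of Theorem \ref{thm1}}

We prove (ii), passing to subsequences without comment. Applied to any
maximising sequence, (ii) shows that $\Sigma(f,i)$ is nonempty, and the rest
of (i) has already been established. Write $M=M(f,i)$.

\medskip
\noindent
{\bf Reduction to the constraint set.}\\
Fix $0<k<f(0+)$ and choose $s_0>0$ with $f(s_0)\ge k$. Put
\[
\theta_n=\min\Big\{\frac{m_f(s_0)}{m_f(s_0)+\|f_n-f\|_1},\
\frac i{I(\zeta_n)}\Big\},
\]
so that $\theta_n\le1$ and $\theta_n\to1$. The function
$\xi=\theta_n\min\{\zeta_n,k\}$ lies in $\sW(f,\le i)$. Indeed,
$m_\xi(s)\le ks\le m_f(s)$ for $s\le s_0$, while
$m_\xi(s)\le\theta_n(m_f(s)+\|f_n-f\|_1)\le m_f(s)$ for $s\ge s_0$. By (R1),
the upper limit of its distance from $\zeta_n$ in $Y$ is at most
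$\|(f-k)_+\|_Y$, which tends to $0$ as $k\uparrow f(0+)$. A diagonal choice
yields
\[
\xi_n\in\sW(f,\le i),\qquad\xi_n\le\zeta_n,\qquad\|\zeta_n-\xi_n\|_Y\to0 .
\]
By \eqref{Ebound}, $E(\zeta_n-\xi_n)\to0$, and therefore $E(\xi_n)\to M$.

\medskip
\noindent
{\bf Excluding Vanishing.}\\
Since $M>0$, Lemma~\ref{lm3}(i) allows us to translate $\xi_n$ and $\zeta_n$ so
that $\xi_n$ converges locally weakly to a nontrivial $\zeta\in\sW(f,\le i)$.
Choose $R_n\to\infty$ so slowly that $p_n=\xi_n1_{\{|x_1|<R_n\}}$ satisfies
$\|p_n\|_1\to\|\zeta\|_1$. Then $p_n\to\zeta$ weakly in $L^1(\Pi)$, and
$E(p_n-\zeta)\to0$ by Lemma~\ref{lm3}(ii).

\medskip
\noindent
{\bf Excluding Dichotomy.}\\
We claim that $E(\xi_n-p_n)\to0$. If not, Lemma~\ref{lm3}(i) gives numbers
$c_n$ with $|c_n|\to\infty$ such that $\xi_n(c_n-x_1,x_2)$ converges locally
weakly to a nontrivial $\eta\in\sW(f,\le i)$. As $\zeta$ and $\eta$ are
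non-negative and integrable, we can fix $\ell$ so large that
$d=\zeta-\eta(\cdot-\ell e_1)$ takes both signs on sets of positive measure.
Choose a compact $Q\subset\Pi$ with $\int_Qd_+>0$ and $\int_Qd_->0$.

Consider the reflection $x'=(c_n+\ell-x_1,x_2)$. For large $n$, the set $Q$
lies in one of the two halves into which its mirror divides $\Pi$; call this
half $\Pi_n$. Define $\widehat\xi_n(x)$ to be $\max\{\xi_n(x),\xi_n(x')\}$ on
$\Pi_n$ and $\min\{\xi_n(x),\xi_n(x')\}$ on the other half. This is a
rearrangement of $\xi_n$ with the same impulse, so $E(\widehat\xi_n)\le M$.

Put $d_n(x)=\xi_n(x)-\xi_n(x')$. The functions $\xi_n$ and $\widehat\xi_n$
have the same even part under the reflection, and on $\Pi_n$ their odd parts
are $d_n/2$ and $|d_n|/2$. Even and odd functions are orthogonal in the energy
inner product. Therefore
\[
E(\widehat\xi_n)-E(\xi_n)=\int_{\Pi_n}\!\int_{\Pi_n}
\big(G(x,y)-G(x,y')\big)\,(d_n)_+(x)\,(d_n)_-(y)\rd x\rd y .
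\]
The integrand is non-negative, since $G$ decreases with $|x_1-y_1|$. On
$Q\times Q$ we have $G(x,y')\to0$ uniformly, and $d_n\to d$ weakly in
$L^1(Q)$. Hence
\[
\liminf\big(E(\widehat\xi_n)-E(\xi_n)\big)
\ge\Big(\inf_{Q\times Q}G\Big)\int_Qd_+\int_Qd_->0 .
\]
This contradicts $E(\xi_n)\to M$ and proves the claim.

\medskip
\noindent
{\bf Strong convergence.}\\
We now have $E(\zeta_n-\zeta)\to0$, so $\zeta\in\Sigma(f,i)$. By
Lemma~\ref{lm6}, $\zeta^\Delta=f1_{(0,a)}$, where $a$ is the measure of
$S=\{\zeta>0\}$. The functions $w_n=p_n1_S$ converge weakly to $\zeta$ in
$L^1$, and they satisfy $w_n\preceq\zeta$ because
$m_{w_n}(s)\le m_f(\min\{s,a\})$.

We use a standard argument from strict convexity (compare \cite{Vi}). With
$\phi(z)=\sqrt{1+z^2}-1$, property (R1) gives
\[
\int_\Pi\big(\phi(w_n)-\phi(\zeta)-\phi'(\zeta)(w_n-\zeta)\big)
\le-\int_\Pi\phi'(\zeta)(w_n-\zeta)\to0 .
\]
The integrand on the left is non-negative, so along a subsequence it tends to
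$0$ almost everywhere. Thus $w_n\to\zeta$ almost everywhere. Since
$\zeta_n\ge w_n$, dominated convergence gives $I((\zeta-\zeta_n)_+)\to0$. As
$I(\zeta)=i$, it follows that
\[
I(|\zeta_n-\zeta|)=I(\zeta_n)-i+2I((\zeta-\zeta_n)_+)\to0 .
\]
In particular $\zeta_n\to\zeta$ in $L^1(\{x_2>\eps\})$, and Lemma~\ref{lm1}
completes the proof of \eqref{conv}. If
$\limsup\|\zeta_n\|_1\le\|\zeta\|_1$ then the convergence holds in $L^1(\Pi)$,
and so in $X$ by the same lemma. This proves (ii).

\medskip
For (iii), take $\zeta\in\Sigma(f,i)\setminus\sR(f)$, with $S$ and $a$ as
above. The set $\{0<x_2<1/n\}\setminus S$ has infinite measure, so it carries
a rearrangement $r_n$ of the nontrivial function $f1_{(a,\infty)}$. Then
$\zeta+r_n\in\sR(f)$, $I(\zeta+r_n)\to i$ and $E(\zeta+r_n)\ge M$. A fixed
positive circulation lies in $\{x_2<1/n\}$, which precludes convergence in
$L^1$.
\qed

\medskip

Sequences of maximisers, unlike maximising sequences, never lose circulation.

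\begin{lemma}\label{lm7}
Let profiles $f_n$ converge in $X$ to a profile $f$, let $i_n\to i>0$, and let
$\zeta_n\in\Sigma(f_n,i_n)$. After translations, a subsequence converges to an
element of $\Sigma(f,i)$ in $X$ and in the energy and impulse norms.
\end{lemma}

\begin{proof}
Take any $\xi\in\Sigma(f,i)$ and write $\xi=f\circ\varrho$ on $\{\xi>0\}$, by
(R4). The functions $\min\{1,i_n/i\}\min\{f_n,f\}\circ\varrho$, extended by
zero, lie in $\sW(f_n,\le i_n)$ and converge to $\xi$ in $Y$. By
\eqref{Ebound}, $\liminf M(f_n,i_n)\ge M(f,i)$.

Thus Theorem~\ref{thm1}(ii) applies, and we may assume \eqref{conv} and
convergence almost everywhere. By \eqref{speed} and Fatou's lemma, the speeds
of the $\zeta_n$ are bounded away from zero. So \eqref{layer} gives
$\int_{x_2<\eps}\zeta_n\le m_{f_n}(C\eps)$, with $C$ independent of $n$ and
$\eps$. Hence $\|\zeta_n\|_1\to\|\zeta\|_1$, and the convergence holds in $X$.
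\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Write $\Sigma=\Sigma(f,i)$ and $\sC=\sC(f,i)$. Consider admissible solutions
$\omega_n$ with $\dist_\fX(\omega_n(0),\Sigma)\to0$, and arbitrary times
$t_n\ge0$. By Lemma~\ref{lm7} we may assume, after translations, that
$\|\omega_n(0)-\zeta^*\|_\fX\to0$ for some $\zeta^*\in\Sigma$. Put
$g=(\zeta^*)^\Delta$ and $\gamma=\|\zeta^*\|_1$. Since $g\le f$, we have
$M(g,i)=M(f,i)$ and $\Sigma(g,i)\subset\Sigma$.

By (R2), $\omega_n(0)^\Delta\to g$ in $X$. Also $I(\omega_n(0))\to i$, and
$E(\omega_n(0)-\zeta^*)\to0$ by \eqref{Ebound}. Admissibility now allows us to
apply Theorem~\ref{thm1}(ii) to $\omega_n(t_n)$, with limiting profile $g$.
Thus a subsequence of translates of $\omega_n(t_n)$ converges, in the sense of
\eqref{conv}, to some $\zeta\in\Sigma$ with $\|\zeta\|_1\le\gamma$. If
Theorem~\ref{thm2} were false, we could choose $\omega_n$ and $t_n$ for which
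this is impossible. So Theorem~\ref{thm2} is proved.

Suppose next that $\sC$ contains no interval $(\gamma',\gamma)$. We show that
$\|\zeta\|_1=\gamma$. Take $\gamma'<\gamma$ with $\gamma'\notin\sC$, and divide
$\Sigma$ into the sets $\Sigma_-$ and $\Sigma_+$ on which the circulation is
respectively less than and greater than $\gamma'$.

These two sets are a positive distance apart in the energy norm. For suppose
$\xi_n\in\Sigma_-$, $\eta_n\in\Sigma_+$ and $E(\xi_n-\eta_n)\to0$. By
Lemma~\ref{lm7}, translates of subsequences converge to $\xi\in\Sigma_-$ and
$\eta\in\Sigma_+$. Then $\xi(\cdot+c_ne_1)\to\eta$ in the energy norm, hence
as distributions, for some numbers $c_n$. If $(c_n)$ is unbounded then
$\eta=0$, and otherwise $\eta$ is a translate of $\xi$. Both alternatives are
impossible.

Let $\rho>0$ be less than a third of this distance. (If $\Sigma_-$ is empty,
any $\rho$ will do.) By Theorem~\ref{thm2}, for large $n$ the whole trajectory
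of $\omega_n$ lies within energy distance $\rho$ of $\Sigma$. The trajectory is
continuous in the energy norm, by Lemma~\ref{lm3}(ii), and it starts near
$\zeta^*\in\Sigma_+$. It therefore stays within $\rho$ of $\Sigma_+$, and so
$\zeta\in\Sigma_+$. Letting $\gamma'\uparrow\gamma$ outside $\sC$ gives
\[
\|\zeta\|_1=\gamma=\lim\|\omega_n(0)\|_1\ge\limsup\|\omega_n(t_n)\|_1 .
\]
By the last assertion of Theorem~\ref{thm1}(ii), the translates of
$\omega_n(t_n)$ converge in $\|\cdot\|_\fX$ to a maximiser of circulation
$\gamma$. Both parts of Theorem~\ref{thm3} now follow by contradiction, as
Theorem~\ref{thm2} did.
\qed

\subsection{Proof of Theorem \ref{thm4}(ii)}

For positive rationals $r_1<r_2$ and a positive integer $n$, let
$\sB(r_1,r_2,n)$ be the set of profiles $f\in X$ such that, for some
$i\in[1/n,n]$, there are $\gamma_0,\gamma_1,\gamma_2\in\sC(f,i)$ with
\[
\gamma_0<m_f(r_1)<\gamma_1<m_f(r_2)<\gamma_2 ,
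\]
consecutive terms differing by at least $1/n$. By Lemma~\ref{lm7}, this set is
closed in the set of profiles. Since $m_f$ is continuous, the union of these
countably many sets consists exactly of the profiles for which some $\sC(f,i)$
has three or more elements. Its complement is therefore a $G_\delta$.

For each positive rational $r$, choose a smooth increasing function
$b_r\ge0$ on $(0,\infty)$ that vanishes exactly on $(0,r]$, in such a way that
$\sum_r\sup b_r\le1$. Given any profile $f\in X$, set
\[
f_t=f\exp\Big(-\sum_rt_rb_r\Big),\qquad t\in(0,1)^{\QQ_+}.
\]
This is a profile with the same support as $f$, and it depends continuously on
$t$. We prove that, for almost every $t$ with respect to product Lebesgue
measure, $f_t$ lies in none of the sets $\sB(r_1,r_2,n)$. Both density
assertions follow, since the $b_r$ can be taken as small as we please. The
assertion of stability then follows from Theorem~\ref{thm3}(ii).

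By Fubini's theorem we may fix $r_1,r_2,n$ and all the coordinates of $t$
except $\tau=(\tau_1,\tau_2)=(t_{r_1},t_{r_2})$. Denote the resulting profile
by $g_\tau$, and put
\[
N_0=\log M(g_\tau1_{(0,r_1)},i),\qquad
N_1=\log M(g_\tau1_{(0,r_2)},i),\qquad N_2=\log M(g_\tau,i).
\]
Then $N_0$ depends only on $i$, and $N_1$ only on $(\tau_1,i)$. The function
$M$ is increasing in both arguments and satisfies $M(cg,ci)=c^2M(g,i)$. Hence
each $N_k$ is Lipschitz, with constant $2$, in each of $\tau_1$, $\tau_2$ and
$\log i$.

Let $Z$ be the set of pairs $(\tau,i)$ for which $\Sigma(g_\tau,i)$ contains
functions $\zeta_0,\zeta_1,\zeta_2$ whose sets of positivity have measures
\[
a_0<r_1<a_1<r_2<a_2 .
\]
If $g_\tau\in\sB(r_1,r_2,n)$ then $(\tau,i)\in Z$ for some $i$, by
Lemma~\ref{lm6}. So it suffices to show that the projection of $Z$ on the
$\tau$-plane is a null set. At a point of $Z$, each $\zeta_k$ is admissible
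for the problem defining $N_k$, and therefore
\begin{equation}\label{equalN}
N_0=N_1=N_2\qquad\text{on }Z .
\end{equation}

Fix $(\tau,i)\in Z$ and $k\in\{1,2\}$. For $0<h<\tau_k$, let $\tau^{k,h}$ be
obtained from $\tau$ by decreasing $\tau_k$ by $h$. Write
$\zeta_k=g_\tau\circ\varrho$ on $\{\zeta_k>0\}$, by (R4), and let
$\eta=(g_\tau b_{r_k})\circ\varrho$ there and $\eta=0$ elsewhere. Then
$0\le\eta\le\zeta_k$, and $\eta$ is nontrivial because $a_k>r_k$. By
Lemma~\ref{lm6},
\[
\int_\Pi(\sG\zeta_k-\lambda x_2)\,\eta>0 ,
\]
where $\lambda$ is the speed of $\zeta_k$. Since $1+hb_{r_k}\le e^{hb_{r_k}}$,
we have $(\zeta_k+h\eta)^\Delta\le g_{\tau^{k,h}}1_{(0,a_k)}$.
Lemma~\ref{lm5}(i) therefore provides a positive integer $\ell$ such that
\begin{equation}\label{growth}
N_k(\tau^{k,h},i)\ge N_k(\tau,i)+h/\ell\qquad
\text{for }0<h<\min\{\tau_k,1/\ell\},\quad k=1,2 .
\end{equation}

Let $Z_\ell$ be the set of points of $Z$ at which \eqref{growth} holds, so
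that $Z=\bigcup_\ell Z_\ell$. Take $(\tau,i)$ and $(\tau',i')$ in $Z_\ell$, with
$\tau$ and $\tau'$ in a common square of side less than $1/\ell$. Apply
\eqref{growth} at whichever point has the larger $k$-th coordinate. Together
with \eqref{equalN} and the Lipschitz bounds, this gives
\[
|\tau_1-\tau_1'|\le4\ell\,|\log(i/i')|,\qquad
|\tau_2-\tau_2'|\le4\ell\,|\log(i/i')|+2\ell\,|\tau_1-\tau_1'| .
\]
Within each such square, the projection of $Z_\ell$ is thus a Lipschitz image
of a subset of $\RR$, and has planar measure zero. The projection of $Z$ is a
countable union of such sets.
\qed

\bigskip
\noindent
{\bf Examples.}

Let $f\in X$ be positive on all of $(0,\infty)$, for instance the profile
$e^{-s}$ of a Gaussian vortex. By Theorem~\ref{thm1}(i) the hypothesis
$\Sigma(f,i)\subset\sR(f)$ fails at every impulse. The same theorem shows
that, for each $i$, it also fails for the compactly supported profile
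$f1_{(0,A)}$ once $A$ is large. Theorems~\ref{thm1}, \ref{thm2} and
\ref{thm3}(i) apply in all these cases.

The profile $f(s)=s^{-1}(\beta-\log s)^{-\beta}1_{(0,1)}(s)$, where $\beta>1$,
belongs to no $L^p$ with $p>1$. For $\beta\le3/2$ the energy is unbounded
above. For $\beta>3/2$ our results apply with $X=Y$ at every impulse, and
$\Sigma(f,i)$ is an $\fX$-stable subset of $\sR(f)$ whenever
$i\ge\|f\|_1/\sqrt\pi$.

\end{document}
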